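# The ordinal Prikry property and the subcompleteness of Prikry-type forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minden proved that generalized diagonal Prikry forcing on a discrete set of measurable cardinals, with normal measures, is subcomplete. We extend the Prikry property from truth values to ordinals. We prove that this property implies subcompleteness when the direct extension order is $(2^\omega)^+$-closed, and that it is preserved by Magidor iterations. This removes both discreteness and normality from Minden's theorem. It also shows that Radin forcing of any length is subcomplete, as are $\Sigma$-Prikry forcings above the continuum. The same method shows that every $\infty$-subcomplete forcing has a subcomplete lottery sum, so SCFA is equivalent to $\infty$-SCFA.

## 1. Introduction

### Previous results

Jensen [J] introduced subcomplete forcing and proved that Prikry forcing is subcomplete. Fuchs [F1] proved this for Magidor forcing with a Mitchell-increasing sequence of length $\omega_1$. In [F2] he derived a parametric form of subcompleteness from sufficient distributivity. Minden [M] treated the forcings that add one point, or an $\omega$-sequence, below each member of a *discrete* set of measurable cardinals, using *normal* measures. These are the strongest results on Prikry-type forcing known to me. The iteration theorems of [J] and [FS] concern revised countable support and nice iterations, and do not apply to Magidor iterations.

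Fuchs and Switzer [FS] defined $\infty$-subcompleteness by deleting a Skolem hull condition from Jensen's definition. Sakai and Switzer [SS, §1] record as open whether the two classes agree up to forcing equivalence, and whether their forcing axioms are equivalent. The two axioms are still distinguished in [FSa].

### New results

**Theorem A.** *A Magidor iteration of any length is subcomplete if each iterand is forced to be one of the following:*

1. *a one-point Prikry forcing or a tree Prikry forcing, with arbitrary countably complete ultrafilters;*
2. *the Radin forcing of a measure sequence, or the Magidor–Radin forcing of a coherent sequence, of any length;*
3. *a $\langle\kappa_n:n<\omega\rangle$-Prikry forcing in the sense of [PRS], with $\kappa_0>2^\omega$;*
4. *a $(2^\omega)^+$-closed forcing.*

*The same holds with Easton or nonstationary support, provided $|P_\beta|<\gamma$ whenever $\beta<\gamma$ and $\gamma$ is an inaccessible not exceeding the length of the iteration.*

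*Moreover, every $\langle\kappa_n:n<\omega\rangle$-Prikry forcing is subcomplete above each $\mu$ with $\mu^\omega<\sup_n\kappa_n$.*

In particular, Magidor's iteration of Prikry forcing [Ma] on an arbitrary set of measurable cardinals is subcomplete. So are Radin forcing, supercompact Prikry forcing and the Gitik–Sharon forcing. Minden's forcings are dense in special cases of these iterations (§6).

Theorem A comes from the following criterion. The *ordinal Prikry property* (OPP) is defined in §2.

**Theorem B.** *Let $\mu$ be an infinite cardinal. Suppose that $(P,\le,\le^*)$ has the OPP and that $\le^*$ is $(\mu^\omega)^+$-closed. Then every forcing with the same Boolean completion as $P$ is subcomplete above $\mu$.*

The proof also answers the question from [SS] for subcomplete forcing.

**Theorem C.** *If $P$ is $\infty$-subcomplete, then a lottery sum of copies of $P$ is subcomplete. Hence SCFA and $\infty$-SCFA are equivalent.*

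### Conventions

We write $q\le p$ when $q$ is stronger. Let $\delta(P)$ be the least size of a dense subset of the Boolean completion of $P$. For separative $P$ this is the weight used in [M].

A transitive $\mathrm{ZFC}^-$ structure $\bar N$ is *full* if, for some $\gamma>0$, $L_\gamma(\bar N)\models\mathrm{ZFC}^-$ and every function in $L_\gamma(\bar N)$ from a member of $\bar N$ into $\bar N$ belongs to $\bar N$. Here $L_\gamma(\bar N)$ is built over the structure, including its predicate.

A *setup* for $P$ and an infinite cardinal $\mu$ consists of:

- a cardinal $\theta$ with $P,\mu\in H_\theta$;
- a $\mathrm{ZFC}^-$ model $N=(L_\tau[A],\in,A)$ with $\tau>\theta$ and $H_\theta\subseteq N$;
- an elementary $\sigma:\bar N\to N$, where $\bar N$ is countable, transitive and full, and a set $s$, with $\theta,P,\mu,s\in\operatorname{ran}\sigma$;
- a filter $\bar G\subseteq\bar P$ generic over $\bar N$.

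Bars denote $\sigma$-preimages. We call $P$ *subcomplete above $\mu$* if, for all sufficiently large $\theta$ and every setup, some condition forces that there is an elementary $\sigma':\bar N\to N$ such that

- **(S1)** $\sigma'(\bar\theta,\bar P,\bar\mu,\bar s)=(\theta,P,\mu,s)$;
- **(S2)** $\sigma'\restriction\bar\mu=\sigma\restriction\bar\mu$;
- **(S3)** $\sigma'[\bar G]\subseteq\dot G$;
- **(S4)** $\operatorname{Hull}^N(\delta(P)\cup\operatorname{ran}\sigma')=\operatorname{Hull}^N(\delta(P)\cup\operatorname{ran}\sigma)$.

*Subcomplete* means subcomplete above $\omega$. Omitting (S4) gives *$\infty$-subcomplete*. Clause (S4) persists when $\delta(P)$ is increased. In [M], (S2) is required on $H_{\bar\mu}$; this follows from subcompleteness above $|H_\mu|$.

## 2. The ordinal Prikry property

A *triple* $(P,\le,\le^*)$ consists of two preorders with ${\le^*}\subseteq{\le}$. If $q\le^*p$, then $q$ is a *direct extension* of $p$. Forcing, density and antichains refer to $\le$. The triple is *${\le}\lambda$-closed* if every $\le^*$-descending sequence of length at most $\lambda$ has a $\le^*$-lower bound. **All triples are assumed to be ${\le}\omega$-closed.**

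An *ordinal name* is a function from a maximal antichain into the ordinals, viewed as a name in the usual way. Thus $p\Vdash\beta<\alpha$ means that $\beta(b)<\alpha(a)$ whenever $p,a,b$ have a common extension.

Put $(q,\beta)\lhd(p,\alpha)$ if $q\le^*p$ and $q\Vdash\beta<\alpha$. This relation is well-founded, since a lower bound of an infinite descending chain would force an infinite descent of ordinals. By recursion on $\lhd$ define
$$
\rho^+(p,\alpha)=\sup\{\rho^-(q,\beta)+1:\ q\le^*p,\ q\Vdash\beta<\alpha\},\qquad
\rho^-(q,\beta)=\min_{r\le^*q}\rho^+(r,\beta).
$$
These ranks are modelled on those of Galvin–Hajnal and Shelah for ordinal-valued functions. Only the behaviour of $\beta$ below $q$ matters. So the recursion may be restricted to the set of names with values below any fixed strict bound for the values of $\alpha$.

We use four facts.

1. If $q\le^*p$, then $\rho^-(p,\alpha)\le\rho^-(q,\alpha)\le\rho^+(q,\alpha)\le\rho^+(p,\alpha)$.
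2. If $p\Vdash\beta\le\alpha$, then $\rho^\pm(p,\beta)\le\rho^\pm(p,\alpha)$.
3. If $p\Vdash\beta<\alpha$, then $\rho^-(p,\beta)<\rho^+(p,\alpha)$.
4. $\rho^+(p,\alpha)=\sup_{q\le^*p}\rho^-(q,\alpha)$.

Facts 1–3 are immediate. For the nontrivial inequality in Fact 4, let $q\le^*p$ force $\beta<\alpha$. Choose $r\le^*q$ with $\rho^+(r,\alpha)=\rho^-(q,\alpha)$. Then $\rho^-(q,\beta)\le\rho^-(r,\beta)<\rho^-(q,\alpha)$.

**Definition 2.1.** A triple has the *ordinal Prikry property* if for every $p$ and every ordinal name $\alpha$ there is $q\le^*p$ such that
$$\rho^+(r,\alpha)\le\rho^+(p,\alpha)\quad\text{for all }r\le q.$$

If $\alpha$ has values in $\{0,1\}$, then $\rho^+(p,\alpha)$ is $1$ or $0$ according to whether some direct extension of $p$ forces $\alpha=1$. For such names the OPP is therefore exactly the Prikry property. The OPP and closure pass to open subsets of $P$.

Say that $p$ *settles* $\alpha$ if $\rho^+(r,\alpha)\le\rho^-(p,\alpha)$ for all $r\le p$. By Fact 3,
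$$
\text{if $p$ settles $\alpha$, $\ r\le p$, and $r\Vdash\beta<\alpha$, then }\rho^-(r,\beta)<\rho^-(p,\alpha).\tag{$*$}
$$

**Lemma 2.2.** *In a ${\le}\lambda$-closed triple with the OPP, any $\lambda$ ordinal names are simultaneously settled by a dense set of conditions.*

*Proof.* Given $p$ and $\alpha$, take $p'\le^*p$ with $\rho^+(p',\alpha)=\rho^-(p,\alpha)$ and apply the OPP to $p'$. By Fact 1, the resulting condition and all its direct extensions settle $\alpha$. Use closure to treat the names one after another. ∎

**Lemma 2.3.** *Let $\chi=2^{|P|+\omega}$. If the OPP holds for names with values below $\chi^+$, then it holds for all ordinal names.*

*Proof.* Let $\alpha$ have values below $\eta$. By closing off in $(|P|+\omega)^+$ steps, find a set of ordinals $X\supseteq\operatorname{ran}\alpha$ of size at most $\chi$ such that, for every $p$ and every name $\beta$ with values in $X\cap\eta$:

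- $\rho^+(p,\beta)\in X$;
- if $\xi\in X$ and $\xi<\rho^+(p,\beta)$, then there are $q\le^*p$ and a name $\beta'$ with values in $X\cap\eta$ such that $q\Vdash\beta'<\beta$ and $\rho^-(q,\beta')\ge\xi$.

Let $\pi$ be the transitive collapse of $X$. Every name with values in $\pi[X\cap\eta]$ is $\pi\circ\beta$ for such a $\beta$. Induction on $\lhd$ gives $\rho^+(p,\pi\circ\beta)=\pi(\rho^+(p,\beta))$. So the OPP for $\pi\circ\alpha$ implies the OPP for $\alpha$. ∎

## 3. Approximating the embedding

In this section $P$ is any forcing. Fix a setup with ${}^\omega\mu\in H_\theta$, and a cardinal $\varepsilon\in\operatorname{ran}\sigma$ with $\varepsilon\ge\delta(P)$ and $\varepsilon\ge\mu^\omega$. Fix a finite tuple $z\in\operatorname{ran}\sigma$ whose entries include $\theta,P,\mu,s,\varepsilon$.

Call the setup *$\varepsilon$-solvable* if some condition forces that there is an elementary $\sigma':\bar N\to N$ satisfying $\sigma'(\bar z)=z$, (S2), (S3), and (S4) with $\varepsilon$ in place of $\delta(P)$.

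### The liftup

We use Jensen's liftup construction [J]. Since $N$ has definable Skolem functions,
$$C:=\operatorname{Hull}^N(\varepsilon\cup\operatorname{ran}\sigma)=\{\sigma(f)(\xi):f\in\bar N,\ \operatorname{dom}f=\bar\varepsilon,\ \xi<\varepsilon\}.$$
Let $k:N_0\to C$ invert the transitive collapse. Put $\sigma_0=k^{-1}\circ\sigma$ and $P_0=k^{-1}(P)$. All ordinals $\le\varepsilon$ and all members of ${}^\omega\mu$ belong to $N_0$ and are fixed by $k$.

Choose $E\subseteq P$ in $\operatorname{ran}\sigma$, of size $\delta(P)$, whose image in the completion is dense. Then $E\subseteq C$. Also, $N_0$ satisfies that every antichain of $P_0$ has size at most $\varepsilon$.

**Lemma 3.1.** *If $D\in V$ is dense below $p$ in $P_0$, then $k[D]$ is predense below $k(p)$ in $P$.*

*Proof.* Given $q\le k(p)$, take $e\in E$ forcing $q\in\dot G$. By elementarity $k^{-1}(e)$ is compatible with $p$, so it has an extension $d\in D$. Then $k(d)$ is compatible with $q$. ∎

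Let $L_\gamma(\bar N)$ witness fullness. Let $M$ consist of its members whose transitive closure has size at most $|\bar N|$ there. Then $M\models\mathrm{ZFC}^-$, every set in $M$ can be well-ordered in $M$, and $\bar N\in M$. Functions in $M$ from members of $\bar N$ into $\bar N$ belong to $\bar N$. Since every nonempty set in $M$ is an image of $\bar N$,
$$M\models\text{“${}^aX$ is a set”}\qquad(a\in\bar N,\ X\in M).\tag{$\dagger$}$$

Form an ultrapower $\mathfrak A$ of $M$. Its elements are represented by pairs $(f,\xi)$, where $f\in M$ has domain $\bar\varepsilon$ and $\xi<\varepsilon$. We have
$$
\mathfrak A\models\varphi([f_1,\xi_1],\dots,[f_n,\xi_n])
\iff
\vec\xi\in\sigma\big(\{\vec\zeta\in\bar\varepsilon^{\,n}:M\models\varphi(f_1(\zeta_1),\dots,f_n(\zeta_n))\}\big).
$$
For atomic $\varphi$ this is the definition. For other $\varphi$ it is Łoś's theorem, using Collection and choice in $M$. Let $j:M\to\mathfrak A$ be the canonical elementary embedding.

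The map $[f,\xi]\mapsto\sigma(f)(\xi)$ is an isomorphism of $j(\bar N)$ with $C$. Identify the well-founded part of $\mathfrak A$ with its transitive collapse. Then $j(\bar N)=N_0$ and $j\restriction\bar N=\sigma_0$.

The model $\mathfrak A$ may be ill-founded. Call its well-founded ordinals *standard*. There is no least nonstandard ordinal.

### Ranking finite approximations

Fix a simple absolute coding, by elements $x\in{}^\omega\mu$, of triples $(\Phi,K,c)$. Here $\Phi$ is a set of formulas in the variables $v_0,v_1,\dots$, $K\subseteq\omega$, and $c$ is a partial function from $\omega$ to $\mu$.

Work in $M$, and let $x\in{}^\omega\bar\mu$ code $(\Phi,K,c)$. An *$x$-pair* is a pair $(p,t)$, with $p\in\bar P$ and $t\in{}^n\bar N$ for some $1\le n<\omega$, such that:

- $t(0)=\bar z$;
- $t$ satisfies in $\bar N$ each formula of $\Phi$ whose free variables are among $v_0,\dots,v_{n-1}$;
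- $t(i)=c(i)$ for $i\in n\cap\operatorname{dom}c$;
- $t(i)\in\bar P$ and $p\le t(i)$ for $i\in n\cap K$.

For $y\in\bar N$, an *answer to $y$ at $(p,t)$* is an $x$-pair $(p',t')$ such that $p'\le p$, $t'$ properly extends $t$, and $y=t'(i)(\xi)$ for some $i$ and some $\xi<\bar\varepsilon$.

By recursion on $\xi$, declare $h_x(p,t)\le\xi$ if there is $y\in\bar N$ with the following property:

> for every answer $(p',t')$ to $y$ at $(p,t)$, there is $p''\le p'$ with $h_x(p'',t')<\xi$.

Let $h_x(p,t)$ be the least such $\xi$, and let $Y(x,p,t)$ be the least witness $y$ for it. If there is no such $\xi$, put $h_x(p,t)=\infty$. Both $h$ and $Y$ belong to $M$. Strengthening $p$ does not increase $h_x(p,t)$. We use the same symbols for the images of these objects in $\mathfrak A$.

In $V$, enumerate $\bar N$ as $\langle e_i:i<\omega\rangle$, with $e_0=\bar z$ and each element listed infinitely often. Put $\bar t_n=\langle e_0,\dots,e_n\rangle$. Let $x^*\in{}^\omega\mu$ code

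- the type of $\langle e_i:i<\omega\rangle$ in $\bar N$;
- the set $\{i:e_i\in\bar G\}$;
- the function $i\mapsto\sigma(e_i)$ on $\{i:e_i\in\bar\mu\}$.

Then $x^*\in N_0$. An $x^*$-pair $(p,t)$ of $\mathfrak A$ is *large* if $h_{x^*}(q,t)$ is nonstandard or $\infty$ for every $q\le p$.

**Lemma 3.2.** *If there is a large pair, then the setup is $\varepsilon$-solvable.*

*Proof.* Let $(p,t)$ be large, $y\in N_0$ and $q\le p$. We first find a large answer to $y$ at $(q,t)$. If $h_{x^*}(q,t)$ is nonstandard, choose a nonstandard $\xi$ below it. If it is $\infty$, choose $\xi$ above all ordinal values of $h_{x^*}$. In either case $y$ does not witness $h_{x^*}(q,t)\le\xi$. So some answer $(p',t')$ has $h_{x^*}(p'',t')\ge\xi$ for all $p''\le p'$. This answer is large.

Now let $(p_0,t_0)$ be large, and let $G\ni k(p_0)$ be generic over $V$. By the preceding paragraph and Lemma 3.1, we can choose large pairs $(p_n,t_n)$ in $V[G]$ such that $k(p_n)\in G$ and $(p_{n+1},t_{n+1})$ answers $\sigma_0(e_n)$ at $(p_n,t_n)$.

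Put $t=\bigcup_nt_n$ and $\sigma'(e_i)=k(t(i))$. By the choice of $x^*$, this is a well-defined elementary embedding satisfying $\sigma'(\bar z)=z$, (S2) and (S3). Its range lies in $C$. Each $\sigma(e_n)$ has the form $\sigma'(e_i)(\xi)$ with $\xi<\varepsilon$. Hence $\operatorname{Hull}^N(\varepsilon\cup\operatorname{ran}\sigma')=C$. ∎

## 4. Proof of Theorem B

Put $\lambda=\mu^\omega$. Let $Q$ have the same completion as the given triple, and take a setup for $Q$ with $\theta$ sufficiently large.

**Step 1: reductions.** The model $N$ satisfies that there is a ${\le}\lambda$-closed triple $P\in H_\theta$ with the following properties: it embeds densely into the completion of $Q$, the set of names with values below $(2^{|P|+\omega})^+$ exists, and the OPP holds for these names.

By elementarity, choose such a triple and embedding in $\operatorname{ran}\sigma$, and include them and $Q$ in $z$. Translate $\bar G$ to $\bar P$. It suffices to find $\sigma'$ for this $P$.

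This triple is ${\le}\omega$-closed in $V$, since $H_\theta\subseteq N$. The models $M$ and $\bar N$ have the same functions between members of $\bar N$. By $(\dagger)$, the definitions and proofs of §2 work for $\bar P$ inside $M$. Thus, by Lemma 2.3,
$$M\models\text{“$\bar P$ is ${\le}\bar\lambda$-closed and has the OPP.”}$$

Let $\varepsilon=\max(\delta(P),\lambda)$. It suffices to prove $\varepsilon$-solvability. This is clear if $\delta(P)\ge\lambda$. Otherwise, include in $z$ a surjection from ${}^\omega\mu$ onto $E$. By (S2), a solution $\sigma'$ agrees with $\sigma$ on $({}^\omega\bar\mu)^{\bar N}$, and hence on $\bar E$ (compare [SS, §2]). Then (S3) gives $\sigma[\bar G]\subseteq G$, so $\sigma$ itself satisfies (S1)–(S4).

By Lemma 3.2, we may assume that there is no large pair and seek a contradiction.

**Step 2: if an ordinal name $\alpha$ of $\mathfrak A$ has only standard values, then $\rho^+(p,\alpha)$, computed in $\mathfrak A$, is standard for all $p\in P_0$.**

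Suppose it is nonstandard, and take a smaller nonstandard $\xi$. There are $q\le^*p$ and $\beta$ such that $q\Vdash\beta<\alpha$ and $\rho^+(q,\beta)\ge\rho^-(q,\beta)\ge\xi$. Repeating this gives a sequence $p=q_0\ge^*q_1\ge^*\cdots$ and names $\beta_0=\alpha,\beta_1,\dots$ with
$$\mathfrak A\models q_{n+1}\Vdash\beta_{n+1}<\beta_n.$$

The conditions $k(q_n)$ have a lower bound in $P$. By Lemma 3.1, each $k[\operatorname{dom}\beta_n]$ is predense in $P$. Below the lower bound, choose a descending sequence $r_n$ and elements $a_n\in\operatorname{dom}\beta_n$ with $r_n\le k(a_n)$.

By elementarity, $q_{n+1},a_n,a_{n+1}$ have a common extension in $P_0$. So $\beta_{n+1}(a_{n+1})<\beta_n(a_n)$ for all $n$. This is impossible, because $\beta_0(a_0)$ is standard.

**Step 3: names for the ranks of approximations.** In $M$, for each code $x$ and each finite sequence $t$ from $\bar N$, choose a maximal antichain of conditions $a$ such that either

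- no extension of $a$ forms an $x$-pair with $t$; or
- $(a,t)$ is an $x$-pair and $h_x(\cdot,t)$ is constant below $a$.

Such conditions are dense, by monotonicity. Define a name $\alpha_{x,t}$ on this antichain. Its value at $a$ is $h_x(a,t)$ when that is defined and is an ordinal, and is $0$ otherwise.

In $\mathfrak A$ put $t_n=\sigma_0(\bar t_n)$ and $\alpha_n=\alpha_{x^*,t_n}$. There is no large pair. So whenever $a\in\operatorname{dom}\alpha_n$ and $(a,t_n)$ is an $x^*$-pair, $h_{x^*}(a,t_n)$ is a standard ordinal. In particular, all values of $\alpha_n$ are standard.

*Claim. For every $n$ there is $m>n$ such that $p\Vdash\alpha_m<\alpha_n$ in $\mathfrak A$ whenever $(p,t_m)$ is an $x^*$-pair.*

The partial function $a\mapsto Y(x^*,a,t_n)$ on $\operatorname{dom}\alpha_n$ belongs to $\mathfrak A$. By fullness and the elementarity of $j$, it belongs to $N_0$. Its domain has size at most $\varepsilon$ there, so its range is contained in the range of some $g\in N_0$ with domain $\varepsilon$.

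Write $g=\sigma_0(f)(\xi)$. Using a pairing function on $\bar\varepsilon$, we find $m>n$ such that $e_m$ is a function with domain $\bar\varepsilon$ and $\operatorname{ran}g\subseteq\operatorname{ran}\sigma_0(e_m)$.

Suppose that $(p,t_m)$ is an $x^*$-pair and $r\le p,a,b$, where $a\in\operatorname{dom}\alpha_n$ and $b\in\operatorname{dom}\alpha_m$. Then $(r,t_m)$ answers $Y(x^*,a,t_n)$ at $(a,t_n)$. So some $r'\le r$ satisfies
$$\alpha_m(b)=h_{x^*}(r',t_m)<h_{x^*}(a,t_n)=\alpha_n(a).$$
This proves the claim.

**Step 4: the contradiction.** Apply Lemma 2.2 in $M$. The resulting dense subsets of $\bar P$ belong to $\bar N$. We can therefore choose a descending sequence $\bar p_n\in\bar G$ such that

- $\bar p_n\le e_i$ whenever $i\le n$ and $e_i\in\bar G$;
- in $M$, $\bar p_n$ settles $\alpha_{x,\bar t_n}$ for *every* code $x$.

Put $p_n=\sigma_0(\bar p_n)$. Then $(p_n,t_n)$ is an $x^*$-pair. By elementarity, $p_n$ settles $\alpha_n$ in $\mathfrak A$. By the claim and $(*)$, for every $n$ there is $m>n$ with
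$$\rho^-(p_m,\alpha_m)<\rho^-(p_n,\alpha_n).$$
By Step 2 these ordinals are all standard. This is a contradiction. ∎

## 5. Forcings with the ordinal Prikry property

A set $Z\subseteq P$ is *$*$-open* if it is closed under direct extensions. A condition $p$ *adheres* to $Z$ if every direct extension of $p$ has an extension in $Z$.

Borrowing a term from topology [DTTW], call a triple *discretely generated* if the following holds. Whenever $p$ adheres to a $*$-open set $Z$, there are an antichain $W\subseteq Z$ and $q\le^*p$ such that $q$ adheres to the set of direct extensions of members of $W$.

**Lemma 5.1.** *A discretely generated triple with the Prikry property has the OPP.*

*Proof.* The set $Z(\alpha,\xi)=\{r:\rho^-(r,\alpha)\ge\xi\}$ is $*$-open. We show by induction on $\xi$, for all $\alpha$, that it contains every condition adhering to it. Adherence passes to direct extensions, so it suffices to show that $\rho^+(p,\alpha)\ge\xi$ whenever $p$ adheres to $Z(\alpha,\xi)$.

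Fix $\eta<\xi$ and put
$$Z=\{r:\exists\beta\ (r\Vdash\beta<\alpha\text{ and }\rho^-(r,\beta)\ge\eta)\}.$$
This set is $*$-open, and every member of $Z(\alpha,\xi)$ has a direct extension in it. So $p$ adheres to $Z$. Take $W$ and $q$ from discrete generation, and mix the witnessing names along $W$ into one name $\beta$.

Then $q$ adheres to $Z(\beta,\eta)$, so $\rho^-(q,\beta)\ge\eta$ by induction. Let $q'\le^*q$ decide whether $\beta<\alpha$. Since $q'$ is compatible with a member of $W$, it forces $\beta<\alpha$. Hence $\rho^+(p,\alpha)>\rho^-(q',\beta)\ge\eta$. This completes the induction.

Consequently, no $p$ adheres to $Z(\alpha,\rho^+(p,\alpha)+1)$. So there is $q\le^*p$ with $\rho^-(r,\alpha)\le\rho^+(p,\alpha)$ for all $r\le q$. Fact 4 now gives the OPP. ∎

### One-point forcing

Let $U$ be a countably complete ultrafilter on $X$. The conditions are the members of $U$ and, disjointly, the points of $X$. A point extends the sets that contain it. A set directly extends its supersets. The Prikry property holds because $U$ is an ultrafilter.

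This triple is discretely generated. Suppose $p$ adheres to $Z$. If some $q\le^*p$ is in $Z$, take $W=\{q\}$. Otherwise $p\in U$, and $p$ adheres to the antichain of points in $Z$.

### Graded forcings

Suppose $\ell:P\to\omega$ satisfies $\ell(q)\ge\ell(p)$ for $q\le p$, and that $q\le^*p$ means $q\le p$ and $\ell(q)=\ell(p)$. Put $P^p_n=\{q\le p:\ell(q)=\ell(p)+n\}$. Consider two conditions.

- **(G1)** For all $p,n$ there is a maximal antichain $W_n(p)\subseteq P^p_n$ below $p$ such that every member of $P^p_n$ extends a member of it.
- **(G2)** For all $p,n$ and every $*$-open $Z$, there is $q\le^*p$ with $P^q_n\subseteq Z$ or $P^q_n\cap Z=\emptyset$.

Every $\langle\kappa_n\rangle$-Prikry forcing satisfies both, and its conditions of length $n$ are $\kappa_n$-closed under $\le^*$ [PRS, Definition 2.3 and Lemma 2.8]. Here $\langle\kappa_n\rangle$ is a nondecreasing sequence of uncountable regular cardinals.

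Tree Prikry forcing, with a countably complete ultrafilter at each node, also satisfies both. Condition (G1) is clear. For (G2), call a node $n$ levels above the trunk *positive* if it is the trunk of an extension of $p$ in $Z$. By backward induction on levels, shrink the tree so that all or none of its nodes on that level are positive. In the first case, shrink above each such node to a witness.

**Lemma 5.2.** *A triple satisfying (G1) and (G2) has the OPP.*

*Proof.* Given $p$ and a $*$-open $Z$, use countable closure to find $q\le^*p$ satisfying (G2) for all $n$. Either $q$ has no extension in $Z$, or $P^q_n\subseteq Z$ for some $n$. In the second case, $W_n(q)\subseteq Z$ and $q$ adheres to the direct extensions of its members. So the triple is discretely generated.

Taking $Z=\{r:r\Vdash\varphi\}$ shows that $q$ decides $\varphi$. Now apply Lemma 5.1. ∎

### Radin forcing

We treat the two standard versions together; see [R], [Mi] and [G, §5]. Each has a set $\mathcal X$ of *points*, with a well-founded partial order $\prec$ and a greatest point $w$.

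- For a measure sequence $w$, the points are $w$ and the measure sequences in $V_{\kappa(w)}$, all taken from Radin's class of sequences that hereditarily concentrate on measure sequences. Here $v\prec u$ means $v\in V_{\kappa(u)}$.
- For a coherent sequence with top cardinal $w$, the points are the ordinals $\le w$, with their usual order.

Put $\mathcal X_u=\{v:v\prec u\}$. Let $F_u$ be the intersection of the measures at $u$, viewed as a filter on $\mathcal X_u$. If there are no measures at $u$, let $F_u$ be the improper filter. The following properties are standard.

- **(R1)** $F_u$ is $(2^\omega)^+$-complete and contains $\{v':v\prec v'\prec u\}$ for each $v\prec u$.
- **(R2)** If $A_t\in F_u$ for each finite $t\subseteq\mathcal X_u$, then $\{v\prec u:v\in A_t\text{ for all finite }t\subseteq\mathcal X_v\}\in F_u$.
- **(R3)** If $A\in F_u$, then $\{v\prec u:A\cap\mathcal X_v\in F_v\}\in F_u$.

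A *stem* is a finite $\prec$-chain with maximum $w$. A condition is a stem $s$ together with sets $A_u\in F_u$ for $u\in s$. The members of $A_u$ lie above all earlier points of $s$, and $A_u=\emptyset$ if $F_u$ is improper.

We have $(t,\vec B)\le(s,\vec A)$ if $s\subseteq t$ and the following holds for each $v\in t$. If $u$ is the least point of $s$ with $v\preceq u$, then $B_v\subseteq A_u$, and either $v=u$ or $v\in A_u$.

Direct extensions keep the stem. Conditions with the same stem have a common direct extension, and $\le^*$ is ${\le}2^\omega$-closed. The Prikry property is a theorem of Radin and Mitchell.

**Lemma 5.3.** *These triples are discretely generated, and hence have the OPP.*

*Proof.* Fix a $*$-open $Z$. Call a stem $t$ *good* if there is an antichain $W\subseteq Z$ such that every condition with stem $t$ has an extension with the same stem as some member of $W$. In that case, every condition with stem $t$ adheres to the direct extensions of members of $W$. Stems of members of $Z$ are good. It suffices to show that a condition whose stem is not good does not adhere to $Z$.

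*Claim. Suppose $t$ is not good and $u\in t$. Let $B$ be the set of $v\prec u$, above all earlier points of $t$, such that $t\cup\{v\}$ is good. Then $\mathcal X_u\setminus B\in F_u$.*

Suppose instead that $B$ meets every member of $F_u$. Put
$$B'=\{v\in B:\mathcal X_v\setminus B\in F_v\}.$$
For $v\in B'$, choose a condition $d_v$ with stem $t\cup\{v\}$ whose set at $v$ misses $B$. These conditions are pairwise incompatible: if $v\prec v'$ are in $B'$, no extension of $d_{v'}$ has $v$ in its stem.

Let $W_v$ witness that $t\cup\{v\}$ is good. We may assume that its members lie below $d_v$. To arrange this, replace each member by a direct extension below $d_v$ if it has one, and discard it otherwise. The result is still a witness, since any condition with stem $t\cup\{v\}$ can first be directly extended below $d_v$. Thus $W=\bigcup_{v\in B'}W_v$ is an antichain in $Z$.

Let $c$ have stem $t$ and set $A$ at $u$. Applying (R3) $\omega$ times and intersecting, find $A^*\subseteq A$ in $F_u$ such that $A^*\cap\mathcal X_v\in F_v$ for every $v\in A^*$. Take a $\prec$-minimal $v\in A^*\cap B$. Then $v\in B'$, and $c$ has an extension with stem $t\cup\{v\}$. Hence $W$ witnesses that $t$ is good. This contradiction proves the claim.

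Now let $p$ have a stem $s$ that is not good. For each $u\in s$, consider all non-good stems that agree with $s$ from $u$ upward. The claim gives a member of $F_u$ for each of them. Intersect the set of $p$ at $u$ with their diagonal intersection, as in (R2). This defines $q\le^*p$.

An extension of $q$ has a stem $s\cup\{v_1\prec\dots\prec v_n\}$. By induction on $i$ and the choice of $q$, no $s\cup\{v_1,\dots,v_i\}$ is good. So $q$ has no extension in $Z$. ∎

## 6. Iterations

Give $P*\dot Q$ the coordinatewise direct extension order. For an ordinal $P*\dot Q$-name $\alpha$, let $\dot\rho^\pm(\dot q,\alpha)$ be ordinal $P$-names for the ranks computed in $\dot Q$.

**Lemma 6.1.** $\rho^+((p,\dot q),\alpha)=\rho^+(p,\dot\rho^+(\dot q,\alpha))$.

*Proof.* We use induction on $\lhd$. Suppose $(p',\dot q')\le^*(p,\dot q)$ forces $\beta<\alpha$. The induction hypothesis applies to $\beta$ at every direct extension of $(p',\dot q')$. By the maximal principle, one name for a direct extension of $\dot q'$ is forced to attain the minimum $\dot\rho^-(\dot q',\beta)$. Taking minima and using Fact 2, we obtain
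$$\rho^-((p',\dot q'),\beta)=\rho^-(p',\dot\rho^-(\dot q',\beta)).$$
Since $p'\Vdash\dot\rho^-(\dot q',\beta)<\dot\rho^+(\dot q,\alpha)$, this proves “$\le$”.

Conversely, suppose $p'\le^*p$ forces $\gamma<\dot\rho^+(\dot q,\alpha)$, where $\gamma$ is an ordinal $P$-name. The maximal principle gives $\dot q'$ and $\beta$ as above with $p'\Vdash\gamma\le\dot\rho^-(\dot q',\beta)$. The displayed equation yields $\rho^-(p',\gamma)<\rho^+((p,\dot q),\alpha)$. This proves “$\ge$”. ∎

We treat the three kinds of support together. For a triple $Q$, let $Q^\star$ be obtained by adding a new weakest condition $\star$, of which every condition is a direct extension. This preserves closure and the OPP.

Let $\mathcal J$ be a possibly improper ideal on an ordinal $\vartheta$, containing the finite sets. Suppose $\dot Q_\beta$ is a $P_\beta$-name for a triple, for each $\beta<\vartheta$. A condition in $P_\gamma$ is a sequence $p$ of length $\gamma$ such that $\Vdash_\beta p(\beta)\in\dot Q_\beta^\star$ for each $\beta<\gamma$, and
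$$\operatorname{supp}p=\{\beta:p(\beta)\text{ is not the canonical name for }\star\}\in\mathcal J.$$

Put $q\le p$ if $q\restriction\beta\Vdash q(\beta)\le p(\beta)$ for all $\beta$, and $q\restriction\beta\Vdash q(\beta)\le^*p(\beta)$ for all but finitely many $\beta$. Put $q\le^*p$ if there are no exceptions.

The conditions whose names on the support never take the value $\star$ are dense. They give the customary presentation (see [G, §6]). For *Easton* or *nonstationary* support, $\mathcal J$ consists of the sets that are bounded, respectively nonstationary, in every inaccessible $\le\vartheta$.

The *Magidor iteration* is obtained by taking $\mathcal J=\mathcal P(\vartheta)$ and passing to the cone below the sequence of weakest conditions of the $\dot Q_\beta$. Iterands specified only in that cone are taken to be trivial elsewhere.

**Theorem 6.2.** *Let $\lambda$ be an infinite cardinal. Suppose that every $\dot Q_\beta$ is forced to be ${\le}\lambda$-closed and to have the OPP. Suppose also that, for each $\beta$, any union of at most $|P_\beta|+\lambda$ members of $\mathcal J$ disjoint from $\beta$ belongs to $\mathcal J$. Then $P_\vartheta$ is ${\le}\lambda$-closed and has the OPP.*

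*Proof.* Closure follows by taking the union of the supports and choosing names for lower bounds coordinatewise.

We next check that Lemma 6.1 applies at each $\beta\le\vartheta$. Let $T_\beta$ be the set of tails $p\restriction[\beta,\vartheta)$. In $V[G_\beta]$, put $s\le t$ if $a^\frown s\le a^\frown t$ for some $a\in G_\beta$, and define $\le^*$ likewise. The natural map $P_\vartheta\to P_\beta*T_\beta$ is a dense embedding. Checking each coordinate separately gives
$$a^\frown s\le^*b^\frown t\iff a\le^*b\ \text{ and }\ a\Vdash s\le^*t.$$

Tails indexed by a maximal antichain of $P_\beta$ can be mixed coordinatewise. The resulting support is in $\mathcal J$ by hypothesis. So every name for a tail is forced to be $\le^*$-equivalent to a single tail. It follows that $T_\beta$ is forced to be ${\le}\omega$-closed. It also follows that the natural map is onto up to $\le^*$-equivalence, and hence preserves ranks.

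The rest follows the pattern of Magidor's proof of the Prikry property. Fix $p$ and $\alpha$. For $\beta\in\operatorname{supp}p$, let $\nu_\beta$ be the ordinal $P_{\beta+1}$-name $\dot\rho^+(p\restriction[\beta+1,\vartheta),\alpha)$. Choose $q(\beta)$ forced to witness the OPP in $\dot Q^\star_\beta$ for $p(\beta)$ and $\nu_\beta$. Put $q(\beta)=\star$ elsewhere. Then $q\le^*p$.

Let $r\le q$, and set $r^\beta=(r\restriction\beta)^\frown p\restriction[\beta,\vartheta)$. There is a finite $b\subseteq\operatorname{supp}p$ such that $r\restriction\beta\Vdash r(\beta)\le^*p(\beta)$ for all $\beta\notin b$.

If $[\beta,\gamma)$ misses $b$, then $r^\gamma\le^*r^\beta$, so $\rho^+(r^\gamma,\alpha)\le\rho^+(r^\beta,\alpha)$. If $\beta\in b$, then Lemma 6.1, applied twice on each side, and Fact 2 give
$$
\rho^+(r^{\beta+1},\alpha)=\rho^+\big(r\restriction\beta,\dot\rho^+(r(\beta),\nu_\beta)\big)
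\le\rho^+\big(r\restriction\beta,\dot\rho^+(p(\beta),\nu_\beta)\big)=\rho^+(r^\beta,\alpha).
$$
Finitely many such steps lead from $r^0=p$ to $r^\vartheta=r$. Hence $\rho^+(r,\alpha)\le\rho^+(p,\alpha)$. ∎

**Proof of Theorem A.** Let $\lambda=(2^\omega)^V$. Countably complete ultrafilters are $(2^\omega)^+$-complete, and $|\lambda|\le2^\omega$ in every extension. So all the listed iterands are ${\le}\lambda$-closed; in case 4 we take ${\le^*}={\le}$. They have the OPP by §5, or by Fact 1 in case 4.

The support hypothesis of Theorem 6.2 is trivial for Magidor iterations. For the other two supports it follows from the size assumption. Apply Theorem 6.2 and Theorem B.

For the last assertion, choose $n$ with $\kappa_n>\mu^\omega$. Apply Lemma 5.2 and Theorem B to the dense open set of conditions of length at least $n$. ∎

Here is the direct generalization of Minden's theorem, with the optimal range of $\mu$.

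**Corollary 6.3.** *Let $D$ be any infinite set of measurable cardinals, with first elements $\kappa_0<\kappa_1<\cdots$. Let $P$ be a Magidor iteration that uses, at each $\kappa\in D$, one-point Prikry forcing with a nonprincipal $\kappa$-complete ultrafilter on $\kappa$. Then $P$ is subcomplete above $\mu$ if and only if $\mu<\sup_n\kappa_n$.*

*Proof.* Suppose $\mu<\kappa_n$. The conditions that force their first $n$ nontrivial coordinates to be points form a dense open set. On this set $\le^*$ is $\kappa_n$-closed, and $\mu^\omega<\kappa_n$. So Theorems 6.2 and B apply.

Conversely, the first $\omega$ generic points form a new $\omega$-sequence in $\sup_n\kappa_n$. By (S2) and (S3), a forcing subcomplete above $\mu$ adds no new $\omega$-sequence in $\mu$ (see [M, §2]). ∎

**Recovering Minden's forcings.** Suppose $D$ is discrete and the measures $U_\kappa$ lie in $V$. Iterate with the filters they generate. By induction on $\gamma$, her forcing for $D\cap\gamma$ is dense in the iteration up to $\gamma$.

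Indeed, at $\kappa\in D$, the induction hypothesis and discreteness give a dense set of size less than $\kappa$. By the Lévy–Solovay argument, $U_\kappa$ generates a measure, and every name for a member of that measure is forced to contain a fixed member of $U_\kappa$. Given a condition, let $\beta$ be its last non-direct coordinate, if there is one. Replace the names for measure-one sets from $\beta$ onward by ground model sets, decide the stem at $\beta$, and apply the induction hypothesis below $\beta$. If there is no such $\beta$, replace all the names. This works for both the one-point and the $\omega$-sequence versions.

## 7. Proof of Theorem C

Let $P$ be $\infty$-subcomplete, and take $\mu=\omega$. Choose an uncountable strong limit cardinal $\varepsilon$ that is large enough to serve as $\theta$ in the definition for $P$. Then $P\in H_\varepsilon$ and $|H_\varepsilon|=\varepsilon$.

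Let $Q=\varepsilon\times P$ be the lottery sum of $\varepsilon$ copies of $P$, so $\delta(Q)=\varepsilon$. The idea of enlarging the hull parameter is due to Fuchs [F2].

Take a setup for $Q$ with $\theta>\varepsilon$. Both $P$ and $\varepsilon$ are definable from $Q$. The given generic filter selects an index $\bar\imath<\bar\varepsilon$ and a generic $\bar G\subseteq\bar P$. Include $Q$ and $\sigma(\bar\imath)$ in $z$. It suffices to show that the resulting setup for $P$ is $\varepsilon$-solvable: if $p$ witnesses this, then $(\sigma(\bar\imath),p)$ works for $Q$.

Use the notation of §3. By Lemma 3.2, we may assume that there is no large pair and seek a contradiction. Since $H_\varepsilon\subseteq C$, we have $H_\varepsilon\subseteq N_0$ and $P_0=P$.

We add the witness function $Y$ to the predicate $\bar A$ of $\bar N$:
$$A'=(\bar A\times\{0\})\cup(Y\times\{1\})\in M.$$
By fullness, $(\bar N,\in,A')$ satisfies $\mathrm{ZFC}^-$ in the expanded language and is still full. It satisfies $V=L[A']$, since $L[\bar A]$ can be constructed inside $L[A']$. By the elementarity of $j$,
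$$\sigma_0:(\bar N,\in,A')\longrightarrow(N_0,\in,j(A'))$$
is elementary. This is a setup for $P$, with $\varepsilon$ in the role of $\theta$.

By $\infty$-subcompleteness, some generic extension $V[G]$ contains an elementary embedding $\pi$ between these expanded structures with $\pi(\bar z)=\sigma_0(\bar z)$ and $\pi[\bar G]\subseteq G$. Put $t_n=\pi(\bar t_n)$. Some $p\in G$ forms an $x^*$-pair with $t_n$. Since there is no large pair, the conditions $q$ for which $h_{x^*}(q,t_n)$ is standard are dense below $p$. Let $\xi_n$ be the least standard value of $h_{x^*}(q,t_n)$ with $q\in G$.

Fix $n$, and let $q\in G$ attain $\xi_n$. In $\bar N$, the values $Y(x,p,\bar t_n)$, as $x$ and $p$ vary, form a set of size at most $\bar\varepsilon$. So they lie in the range of a function $e_m$ with domain $\bar\varepsilon$, for some $m>n$.

This statement is expressible in the expanded language. Applying $\pi$ gives
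$$Y(x^*,q,t_n)\in\operatorname{ran}\pi(e_m).$$
Choose $q'\le q$ in $G$ such that $(q',t_m)$ is an $x^*$-pair. This pair answers $Y(x^*,q,t_n)$ at $(q,t_n)$, and so does $(q'',t_m)$ for every $q''\le q'$. Hence the conditions $r$ with $h_{x^*}(r,t_m)<\xi_n$ are dense below $q'$. Therefore $\xi_m<\xi_n$.

Since $n$ was arbitrary, this gives an infinite descent of ordinals, a contradiction. So $Q$ is subcomplete.

Finally, let $D_i$, for $i<\omega_1$, be dense in $P$. A filter on $Q$ meeting every $\varepsilon\times D_i$ induces a filter on $P$ meeting every $D_i$. Thus SCFA implies $\infty$-SCFA. The converse is immediate. ∎

I do not know whether the OPP can be replaced by the ordinary Prikry property in Theorem B, or whether the lottery sum is needed in Theorem C.
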